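\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[The time of dense bootstrap percolation via linear algebra]{The time of bootstrap percolation with dense initial sets via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bollob\'as, Smith and Uzzell showed that the percolation time of $r$-neighbour bootstrap percolation on $(\Z/n\Z)^d$ is concentrated on one or two values when the random initial set is sufficiently dense. We give a short proof, for all $2\leq r\leq d$ and in the full range of their result. The main observation is that a set of uninfected sites that keeps the origin uninfected until time $t$ is a set of uniqueness for a system of $r-1$ linear difference equations. The extremal problem then becomes a dimension count, and no stability theorem is needed.
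\end{abstract}

\maketitle

\section{Introduction}

In \emph{$r$-neighbour bootstrap percolation} on a graph $G$, an infection spreads from an initial set $A_0\subset V(G)$ according to the rule
\[
A_{t+1}=A_t\cup\{v : v \text{ has at least $r$ neighbours in } A_t\}.
\]
The \emph{percolation time} $T$ is the least $t$ for which $A_t=V(G)$, or $\infty$ if there is none. We take $G$ to be the torus $\T_n^d=(\Z/n\Z)^d$, with $d\geq r\geq2$ fixed, and place each site in $A_0$ independently with probability $p_n=1-q_n$.

The model goes back to Chalupa, Leath and Reich \cite{CLR}. On grids, the density at which $T$ becomes finite is known asymptotically, through work of Aizenman and Lebowitz \cite{AL}, Holroyd \cite{Hol}, and Balogh, Bollob\'as, Duminil-Copin and Morris \cite{BBDM}, among others. The size of $T$ has been studied by Janson, {\L}uczak, Turova and Vallier \cite{JLTV} for random graphs, by Balister, Bollob\'as and Smith \cite{BBS} in two dimensions, and by Zhu \cite{Zhu} for $r=d$. The most precise results concern $p_n$ close to $1$. They were obtained by Bollob\'as, Holmgren, Smith and Uzzell \cite{BHSU} for $r=d$, and by Bollob\'as, Smith and Uzzell \cite{BSU} in general. Our aim is to give a short proof of the two main theorems of \cite{BSU}.

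To state them, define for $1\leq r\leq d$
\[
m_{d,r}(t)=\sum_{i_0=0}^t\sum_{i_1=0}^{i_0}\cdots\sum_{i_{d-r+1}=0}^{i_{d-r}}\binom{d}{i_{d-r+1}}.
\]
Since dividing a power series by $1-\xi$ replaces its coefficients by their partial sums,
\begin{equation}\label{eq:gf}
\sum_{t\geq0}m_{d,r}(t)\,\xi^t=\frac{(1+\xi)^d}{(1-\xi)^{d-r+2}}.
\end{equation}
Put $\mu_n(t)=n^dq_n^{m_{d,r}(t)}$. Throughout, $t=t(n)$ is a non-negative integer, and in the probabilistic statements we assume that
\begin{equation}\label{eq:range}
t=o\big((\log n/\log\log n)^{1/(d-r+1)}\big).
\end{equation}

\begin{theorem}\label{th:main}
Suppose that $d\geq r\geq2$, that $t$ satisfies \eqref{eq:range}, and that $\omega(n)\to\infty$.
\begin{enumerate}
\item If $\mu_n(t)\leq1/\omega(n)$, then $\P(T\leq t)\to1$.
\item If $\mu_n(t)\geq\omega(n)$, then $\P(T\leq t)\to0$.
\end{enumerate}
\end{theorem}

The second theorem describes the distribution of $T$ between and at these thresholds. Let
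\begin{equation}\label{eq:g}
g(0)=1,\qquad g(1)=\binom{2d}{r-1},\qquad g(t)=\binom{d}{r-1}2^{r-1}r^{2(d-r+1)}\quad(t\geq2).
\end{equation}

\begin{theorem}\label{th:conc}
Suppose that $d\geq r\geq2$ and that $t$ satisfies \eqref{eq:range}.
\begin{enumerate}
\item If $t\geq1$, $\mu_n(t-1)\to\infty$ and $\mu_n(t)\to0$, then $\P(T=t)\to1$.
\item If $\mu_n(t)$ is bounded away from $0$ and $\infty$, then $\P(T\in\{t,t+1\})\to1$. If in addition $\mu_n(t)\to c$, then
\[
\P(T=t)\sim1-\P(T=t+1)\sim e^{-g(t)c}.
\]
\end{enumerate}
\end{theorem}

The constant $g(t)$ corrects the one in the arXiv version of \cite{BSU}, where the last formula in \eqref{eq:g} appears with $d^{2(d-r+1)}$ in place of $r^{2(d-r+1)}$ and is used for all $t$. The constant counts extremal configurations. For $t\geq2$ we find the same configurations as \cite{BSU}, but each of their $2(d-r+1)$ movable sites has $r$ possible positions, rather than $d$. No other part of the two theorems is affected.

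As in \cite{BHSU,BSU}, the work lies in understanding the sets of uninfected sites that keep a given site uninfected until time $t$. We need to know that the least size of such a set is $m_{d,r}(t)$, that there are $g(t)$ sets of this size, and that there are $t^{O(a)}$ sets with $a\geq1$ extra sites. In \cite{BSU} the first fact is proved by an induction on three parameters, and the second by double counting on successive spheres. The third is derived from a stability theorem, whose proof restricts to hyperplanes and inducts on $d-r$. Both inductions start from the results of \cite{BHSU}.

Here all three facts come from one vector space, consisting of the solutions of $r-1$ difference equations on a ball of radius $t$. The equations are chosen so that a solution that is non-zero at one neighbour of a site is non-zero at $r$ of its neighbours. A site that survives a step has at most $r-1$ infected neighbours, so by the pigeonhole principle no non-zero solution vanishes on all the uninfected sites. The space has dimension $m_{d,r}(t)$, which gives the first fact. Gaussian elimination then selects $m_{d,r}(t)$ of the uninfected sites, in such a way that the configuration is locally extremal away from the $a$ sites left over. The other two facts now reduce to a count in a ball of radius $2$.

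Dimension arguments were used for weak saturation by Alon \cite{Alon}, Frankl \cite{Frankl} and Kalai \cite{Kalai}, and were brought to bootstrap percolation by Balogh, Bollob\'as, Morris and Riordan \cite{BBMR}; see also \cite{MN,HHQ}. Beluhov \cite{Bel} has recently related bootstrap percolation to systems of partial difference equations. We borrow the general method from this line of work, although we apply it to the uninfected sites rather than to a percolating set. Lemma~\ref{le:dim} is an elementary form of the standard calculation of a Hilbert series modulo a regular sequence, and Lemma~\ref{le:core} uses the familiar device of leading terms; see \cite{Stanley}. The extremal configurations are those of \cite{BHSU,BSU}, and the count in Lemma~\ref{le:local} is adapted from the first step of the classification in \cite{BSU}. The only result that we use without proof is Janson's inequality.

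Section~\ref{se:alg} introduces the difference equations. Minimal configurations are treated in Section~\ref{se:min} and near-minimal ones in Section~\ref{se:near}. Theorems~\ref{th:main} and~\ref{th:conc} are deduced in Section~\ref{se:main}.

\section{Algebraic preliminaries}\label{se:alg}

In this section we define our vector space and compute its dimension. The computation is by induction on $r$, so in this section we allow $1\leq r\leq d$.

Until Section~\ref{se:main} we work in $\Z^d$. We write $\|\cdot\|$ for the $\ell_1$ norm, and $B_k(x)$ and $S_k(x)$ for the ball and sphere of radius $k$ about $x$, omitting $x$ when it is the origin. A \emph{direction} is one of the $2d$ vectors $\pm e_i$. A neighbour of $x$ is \emph{inner} or \emph{outer} according as its norm is smaller or larger than $\|x\|$. A site has one inner neighbour for each non-zero coordinate, and hence at least $d$ outer neighbours. We abbreviate
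\[
m(t)=m_{d,r}(t),\qquad s=d-r+1,\qquad N=2d-r+1=d+s.
\]

Given a set $W$ of initially uninfected sites, let $W_j$ be the set of sites that are uninfected at time $j$. Thus $W_0=W$, and $W_{j+1}$ consists of the sites of $W_j$ with at most $r-1$ neighbours outside $W_j$, or equivalently with at least $N$ neighbours in $W_j$. The set $W_j$ is increasing in $W$, and whether $x\in W_j$ depends only on $W\cap B_j(x)$.

Fix $t$. A set $W\subset B_t$ is \emph{protecting} if $0\in W_t$. A \emph{ray} of $W$ is a path $0=x_0,x_1,\dots,x_k$ with $k\leq t$ such that $\|x_i\|=i$ and $x_i\in W_{t-i}$ for every $i$. We write $P(W)$ for the set of sites that lie on rays. Note that
\begin{equation}\label{eq:P}
x\in P(W)\quad\Longrightarrow\quad x\in W_{t-\|x\|}\subset W.
\end{equation}

A \emph{slab} is a product $K=J_1\times\dots\times J_d$ in which $r-1$ of the factors are pairs of consecutive integers and the other $s$ are equal to $\Z$. Every site of $K$ has exactly $N$ neighbours in $K$, so $K$ is never infected. If $0\in K$, then $K\cap B_t$ is therefore protecting. Moreover,
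\[
\sum_{x\in K}\xi^{\|x\|}=(1+\xi)^{r-1}\Big(\frac{1+\xi}{1-\xi}\Big)^s=\frac{(1+\xi)^d}{(1-\xi)^s},
\]
so $|K\cap B_t|=m(t)$ by \eqref{eq:gf}.

Now choose distinct positive reals $c_u$, one for each direction $u$. For $h\colon B_t\to\R$ and $j\geq0$, define $\partial_jh\colon B_{t-1}\to\R$ by
\[
\partial_jh(x)=\sum_u c_u^{\,j}\,h(x+u),
\]
and let
\[
H_r(t)=\{h\colon B_t\to\R \;:\; \partial_jh=0\text{ for }0\leq j\leq r-2\}.
\]
(We set $B_{-1}=\emptyset$ and $m_{d,r}(-1)=0$.) Any $r-1$ of the vectors $(1,c_u,\dots,c_u^{r-2})$ are linearly independent, by Vandermonde's determinant. This gives the following property.
\begin{itemize}
\item[$(\ast)$] If $h\in H_r(t)$ is non-zero at some neighbour of a site $x\in B_{t-1}$, then it is non-zero at $r$ or more neighbours of $x$.
\end{itemize}

The next lemma is the link between the equations and the process.

\begin{lemma}\label{le:key}
Let $W\subset B_t$ be protecting, let $h\in H_r(t)$ be non-zero, and let $k$ be the least norm of a site in the support of $h$. Then $h$ is non-zero at some site of $P(W)\cap S_k$.
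\end{lemma}

\begin{proof}
We build a path $x_0,\dots,x_k$ such that, for each $i$, we have $x_i\in W_{t-i}$ and $h$ is not identically zero on $B_{k-i}(x_i)$. We may start with $x_0=0$.

Suppose that $x_i$ has been chosen and $i<k$. Since $\|x_i\|<k$, we have $h(x_i)=0$. So $h$ is non-zero at some other site of $B_{k-i}(x_i)$, and this site is a neighbour of $x_i+y$ for some $y\in B_{k-i-1}$. As $x_i+y\in B_{t-1}$, property $(\ast)$ gives at least $r$ directions $u$ with $h(x_i+u+y)\neq0$. At most $r-1$ directions have $x_i+u\notin W_{t-i-1}$. Hence one of our $r$ directions has $x_i+u\in W_{t-i-1}$, and we take $x_{i+1}=x_i+u$.

At the end $h(x_k)\neq0$, so $\|x_k\|\geq k$. The path has $k$ steps, so $\|x_i\|=i$ for all $i$, and it is a ray.
\end{proof}

\begin{lemma}\label{le:dim}
For $1\leq r\leq d$ and $t\geq0$, we have $\dim H_r(t)=m_{d,r}(t)$.
\end{lemma}

\begin{proof}
Let $K$ be a slab containing the origin. By Lemma~\ref{le:key}, no non-zero element of $H_r(t)$ vanishes on $K\cap B_t$. Hence $\dim H_r(t)\leq m_{d,r}(t)$.

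We prove the reverse inequality by induction on $r$. When $r=1$ there are no equations and $K=\Z^d$, so equality holds. Suppose that equality holds for some $r<d$ and all $t$. The operators $\partial_j$ commute, so $\partial_{r-1}$ maps $H_r(t)$ into $H_r(t-1)$. The kernel of this map is $H_{r+1}(t)$. By \eqref{eq:gf},
\[
\dim H_{r+1}(t)\geq m_{d,r}(t)-m_{d,r}(t-1)=m_{d,r+1}(t).\qedhere
\]
\end{proof}

\section{Minimal configurations}\label{se:min}

From now on $2\leq r\leq d$. We first show that every protecting set has at least $m(t)$ sites, in a stronger form that also limits how these sites can be arranged. We then count the protecting sets with exactly $m(t)$ sites, which we call \emph{minimal}.

\begin{lemma}\label{le:core}
For every protecting set $W\subset B_t$ there is a set $L\subset P(W)$ of size $m(t)$ such that
\begin{enumerate}
\item $|L\cap B_2(x)|\leq m(2)$ for every $x\in B_{t-2}$;
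\item every $y\in B_{t-1}$ has at least $r-1$ outer neighbours that are not in $L$.
\end{enumerate}
In particular, $|W|\geq m(t)$.
\end{lemma}

\begin{proof}
List the sites of $B_t$ in order of increasing norm, putting the sites of $P(W)$ first within each sphere. Take a basis of $H_r(t)$ in reduced echelon form with respect to this order, and let $L$ be its set of pivots. Thus $|L|=m(t)$, and the basis can be written as $(h_z)_{z\in L}$, where $z$ is the first site in the support of $h_z$, and $h_z$ vanishes on $L\setminus\{z\}$. Lemma~\ref{le:key} and the choice of order show that $L\subset P(W)$.

For (i), the functions $h_z$ with $z\in L\cap B_2(x)$ remain linearly independent when restricted to $B_2(x)$. After translation these restrictions lie in $H_r(2)$, which has dimension $m(2)$.

For (ii), recall that $y$ has at least $d\geq r$ outer neighbours, so we may assume that one of them, say $z$, is in $L$. By $(\ast)$, the function $h_z$ is non-zero at $r-1$ further neighbours of $y$. These are not inner, because inner neighbours of $y$ precede $z$. They are not in $L$, because $h_z$ vanishes on $L\setminus\{z\}$.
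\end{proof}

We call such a set $L$ a \emph{core} of $W$. Part (i) suggests the following definition. A site $x$ is \emph{regular} for $W$ if $x\in W_2$ and $|W\cap B_2(x)|\leq m(2)$. The next two lemmas say that $W$ looks like a slab near a regular site, and that the slab cannot change from one regular site to the next. Two sets \emph{agree on} $X$ if they have the same intersection with $X$.

\begin{lemma}\label{le:local}
Let $x$ be regular for $W$. Then there is a unique slab $K(x)$ that agrees with $W$ on $B_1(x)$. Moreover, if $u$ is a direction and $x+u\in W$, then $x+u$ has exactly $N$ neighbours in $W$, and these include all its neighbours in $K(x)$, except possibly $x+2u$.
\end{lemma}

\begin{proof}
Choose a set $V$ of $N$ directions $u$ with $x+u\in W_1$, and let $b$ be the number of opposite pairs in $V$. Then $V$ meets $N-b$ of the $d$ coordinate axes, so $b\geq s$.

Each site of $x+V$ has at least $N-1$ neighbours in $W\cap S_2(x)$. A site of $S_2(x)$ has at most two neighbours in $x+V$, and it has two only if it is $x+u+v$ for perpendicular $u,v\in V$. There are $\binom N2-b$ sites of this form. Therefore
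\[
|W\cap B_2(x)|\geq1+N+N(N-1)-\Big(\binom N2-b\Big)\geq1+N+\binom N2+s=m(2),
\]
where the last step follows by expanding \eqref{eq:gf}.

Since $x$ is regular, equality holds throughout. So the neighbours of $x$ in $W$ are precisely the sites of $x+V$, and $b=s$. Thus $V$ contains both directions on $s$ axes and one direction on each of the others, which determines the slab $K(x)$. Equality also means that each site of $x+V$ has exactly $N$ neighbours in $W$, and that $x+u+v\in W$ for all perpendicular $u,v\in V$. This proves the second assertion, since a neighbour of $x+u$ in $K(x)$ is $x$, $x+2u$, or $x+u+v$ with $v\in V$ perpendicular to $u$.
\end{proof}

\begin{lemma}\label{le:glue}
Let $W\subset\Z^d$.
\begin{enumerate}
\item If $x$ and $y$ are adjacent regular sites, then $K(x)=K(y)$.
\item If $y\in W$ has two regular neighbours with the same slab $K$, then $W$ and $K$ agree on $B_1(y)$.
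\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $y=x+u$, and let $v$ be a direction perpendicular to $u$. Lemma~\ref{le:local}, applied at $x$ and at $y$, shows that $x+v\in W$ if and only if $y+v\in W$. So $K(x)$ and $K(y)$ have the same factor in every coordinate other than that of $u$. Each slab has exactly $r-1$ finite factors, so the remaining factors are either both $\Z$ or both pairs. In the latter case they are equal, because each slab contains both $x$ and $y$.

(ii) Let the two neighbours be $y-u$ and $y-u'$. By Lemma~\ref{le:local}, the set $W$ contains every neighbour of $y$ in $K$ other than $y+u$, and also every one other than $y+u'$. Hence it contains all $N$ of them. By the same lemma, $y$ has no further neighbours in $W$.
\end{proof}

\begin{theorem}\label{th:min}
The number of minimal protecting subsets of $B_t$ is $g(t)$.
\end{theorem}

\begin{proof}
For $t=0$ the only such set is $\{0\}$, and for $t=1$ they consist of the origin and any $N$ of its neighbours. So let $t\geq2$, and let $W$ be minimal. Then $W$ is its own core and $W=P(W)$. By \eqref{eq:P} and Lemma~\ref{le:core}(i), every site of $W\cap B_{t-2}$ is regular. These sites are joined to the origin by rays, so by Lemma~\ref{le:glue}(i) they all have the same slab $K$.

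Since $0\in K$, every inner neighbour of a site of $K$ is in $K$. Induction on the norm now gives $K\cap B_{t-1}\subset W$. A site of $K\cap S_t$ that is not on a coordinate axis has the form $x+u+v$, with $x\in K\cap S_{t-2}$, $x+u\in K$ and $v$ perpendicular to $u$. It therefore lies in $W$ by Lemma~\ref{le:local}. Hence $W$ contains the set $K^-$ obtained from $K\cap B_t$ by deleting the sites $tu$, where $u$ runs over the $2s$ directions in which $K$ is unbounded. This leaves $2s$ sites of $W$ to be found.

For each such $u$, the site $(t-1)u$ is in $W_1$ but has only $N-1$ neighbours in $K^-$. Its other neighbours form the set
\[
X_u=\{tu\}\cup\{(t-1)u+v : v\text{ is a direction not in }K\}\subset S_t,
\]
which has size $r$ and must meet $W$. The sets $X_u$ are pairwise disjoint, as one sees by projecting onto the unbounded coordinates of $K$. So $W$ consists of $K^-$ and one site from each $X_u$.

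Conversely, let $W$ be any set of this form. Every site of $K\cap B_{t-1}$ has $N$ neighbours in $W$, so by induction $K\cap B_{t-j}\subset W_j$ for $1\leq j\leq t$. Thus $W$ is protecting. Finally, $W\cap B_1$ determines $K$, and there are $\binom d{r-1}2^{r-1}$ slabs containing the origin. Each gives $r^{2s}$ sets $W$.
\end{proof}

\section{Near-minimal configurations}\label{se:near}

It remains to bound the number of larger protecting sets.

\begin{theorem}\label{th:near}
There is a constant $C=C(d)$ such that, for all $t,a\geq0$, the number of protecting subsets of $B_t$ of size $m(t)+a$ is at most $C^{a+1}|B_t|^a$.
\end{theorem}

The idea is to record the $a$ sites outside a core, together with the configuration near these sites, near the origin, and near the corners of $B_t$. Everything else can then be recovered by working outwards from the origin with Lemma~\ref{le:glue}. The sites of $S_{t-1}$ need not be regular, and part (ii) of Lemma~\ref{le:core} is used to deal with them.

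\begin{proof}
For each protecting set $W$ of size $m(t)+a$, fix a core $L$ and let $D=W\setminus L$, so that $|D|=a$. Let $E$ be the set of sites within distance $5$ of
\[
D\cup\{0\}\cup\{tu : u\text{ is a direction}\}.
\]
There are at most $|B_t|^a\,2^{|B_5|(a+2d+1)}$ possibilities for the pair $(D,W\cap E)$, so it suffices to show that this pair determines $W$.

Let $z\notin E$, and let $w\in W$ be within distance $3$ of $z$. Then $B_2(w)$ misses $D$, so $W$ and $L$ agree on $B_2(w)$. In particular $w\in L$, so $w\in W_{t-\|w\|}$ by \eqref{eq:P}. We draw two conclusions.
\begin{itemize}
\item[(a)] If $\|w\|\leq t-2$, then $w$ is regular. This follows from Lemma~\ref{le:core}(i).
\item[(b)] If $\|w\|\leq t-1$, then every inner neighbour of $w$ is in $W$. Indeed, $w$ has at most $r-1$ neighbours outside $W$, and Lemma~\ref{le:core}(ii) supplies $r-1$ outer ones.
\end{itemize}

Now suppose that distinct sets $W$ and $W'$ give the same pair. Let $z$ be a site of least norm $k$ in their symmetric difference, say $z\in W\setminus W'$. Then $z\notin E$, so (a) and (b) hold for both sets. Also $k>5$ and $z\in L\subset P(W)$. Let $x,y,z$ be the last three sites of a ray of $W$ ending at $z$.

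The sets $W$ and $W'$ agree on $B_{k-1}$, which contains $B_1(x)$. So $x$ is regular for both by (a), and it has the same slab $K$ for both. We shall show that $W$ and $W'$ both agree with $K$ on $B_1(y)$. This is a contradiction, since $z\in B_1(y)$.

\emph{Case 1: $k<t$.} By (a), the site $y$ is regular for both sets. By Lemma~\ref{le:glue}(i), its slab is $K$ for both.

\emph{Case 2: $k=t$.} The site $y$ is not on a coordinate axis, since otherwise $z$ would be within distance $2$ of some $tu$. So $y$ has an inner neighbour $x'\neq x$, and $w=x+x'-y$ is an inner neighbour of both $x$ and $x'$. Applying (b) to $y$ and to $x$, we find that $x'$ and $w$ are in $W$, and hence also in $W'$. By (a), the path $x,w,x'$ consists of sites that are regular for both sets. Lemma~\ref{le:glue}(i) shows that $x'$ has slab $K$ for both, and Lemma~\ref{le:glue}(ii) completes the proof.
\end{proof}

\section{Proofs of main theorems}\label{se:main}

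We return to the torus. Theorem~\ref{th:near} will show that only the minimal protecting sets matter, and we estimate the probability of avoiding them with Janson's inequality \cite{JLR}. We use it in the following form, in which the lower bound is Harris's inequality; see \cite[Chapter 8]{AS}.

\begin{theorem}\label{th:janson}
Let $U$ be a random subset of a finite set, containing each element independently with probability $q$. Let $\mathcal F$ be a family of subsets of size $m$, and let $\Delta=\sum q^{|F\cup F'|}$, where the sum is over ordered pairs of distinct intersecting members of $\mathcal F$. Then
\[
(1-q^m)^{|\mathcal F|}\leq\P(U\text{ contains no member of }\mathcal F)\leq\exp\big(-|\mathcal F|q^m+\Delta/2\big).
\]
\end{theorem}

Both main theorems follow from a single estimate.

\begin{theorem}\label{th:dist}
If $t$ satisfies \eqref{eq:range}, then for every sequence $(p_n)$,
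\[
\P(T\leq t)=e^{-g(t)\mu_n(t)}+o(1).
\]
\end{theorem}

\begin{proof}
Write $q$, $m$, $g$ and $\mu$ for $q_n$, $m(t)$, $g(t)$ and $\mu_n(t)$, and note that $1\leq g=O(1)$. Suppose first that $\mu$ is bounded. By \eqref{eq:range},
\[
m\leq2^{r-1}(2t+1)^s=o(\log n/\log\log n),
\]
so $q=O(n^{-d/m})$ tends to zero faster than any power of $1/\log n$. Hence
\begin{equation}\label{eq:eps}
\varepsilon:=|B_{2t}|\,q\to0.
\end{equation}
We may assume that $n>4t+2$, so that balls of radius $2t$ in the torus can be identified with balls in $\Z^d$.

Let $U$ be the set of initially uninfected sites. Then $T>t$ if and only if $U$ contains $x+W$ for some $x\in\T_n^d$ and some protecting $W\subset B_t$. Let $\mathcal F$ be the family of these translates with $W$ minimal, and let $\mathcal E$ be the event that $U$ contains no member of $\mathcal F$. By Lemma~\ref{le:core}, Theorem~\ref{th:near} and the union bound,
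\begin{equation}\label{eq:union}
0\leq\P(\mathcal E)-\P(T\leq t)\leq n^d\sum_{a\geq1}C^{a+1}|B_t|^aq^{m+a}=O(\mu\varepsilon)=o(1).
\end{equation}

We claim that different pairs $(x,W)$ give different members of $\mathcal F$. After a translation, it is enough to show that $W=x+W'$ implies $x=0$. Since $x\in W\subset B_t$, this is an equation inside $B_{2t}$, and we may work in $\Z^d$. A site has at most $d$ neighbours that are closer to $x$ than it is, and $N>d$. So we can take $t$ steps from the origin, each moving away from $x$, with the $i$th step ending in $W_{t-i}$. Thus $W$ has a site at distance $\|x\|+t$ from $x$. But $W\subset B_t(x)$, so $x=0$, as claimed.

Theorem~\ref{th:min} now gives $|\mathcal F|=gn^d$. Each member of $\mathcal F$ meets at most $g|B_{2t}|$ others, and the union of two distinct members has at least $m+1$ sites. Therefore
\[
\Delta\leq g^2n^d|B_{2t}|\,q^{m+1}=O(\mu\varepsilon)=o(1).
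\]
Since $q^m=O(n^{-d})$, both bounds in Theorem~\ref{th:janson} are $e^{-g\mu}+o(1)$. Together with \eqref{eq:union}, this proves the theorem when $\mu$ is bounded.

By passing to subsequences, it remains only to consider the case $\mu\to\infty$. Fix $M>0$ and decrease $q$ until $\mu=M$. This can only increase $\P(T\leq t)$, so $\limsup\P(T\leq t)\leq e^{-M}$ by the bounded case. As $M$ is arbitrary, $\P(T\leq t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $1\leq g(t)=O(1)$, the quantity $e^{-g(t)\mu_n(t)}$ in Theorem~\ref{th:dist} tends to $1$ in case (i) and to $0$ in case (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conc}]
For (i), apply Theorem~\ref{th:main} at times $t-1$ and $t$.

For (ii), we have $q_n\to0$ by \eqref{eq:eps}. The function $m$ is strictly increasing, so $\mu_n(t+1)\leq q_n\mu_n(t)\to0$. Likewise $\mu_n(t-1)\geq\mu_n(t)/q_n\to\infty$ along those $n$ for which $t\geq1$, while for $t=0$ the event $T<t$ is empty. Theorem~\ref{th:main} therefore gives $\P(T\in\{t,t+1\})\to1$. It follows that $\P(T=t)$ and $1-\P(T=t+1)$ are both $\P(T\leq t)+o(1)$. If $\mu_n(t)\to c$, then by Theorem~\ref{th:dist} this is $e^{-g(t)c}+o(1)$, and $e^{-g(t)c}$ is bounded away from zero.
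\end{proof}

\end{document}
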